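\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ak}{Ak}
\DeclareMathOperator{\loc}{loc}
\newcommand{\Char}{\mathrm{char}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sss}{{\Sigma_\mathrm{ss}}}
\newcommand{\fs}{{\vec{s}}}
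\newcommand{\ft}{{\vec{t}}}
\newcommand{\Ep}{E[p^\infty]}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ps}[1]{[[ #1 ]]}

\begin{document}
\title{Cotorsion and Akashi series of signed Selmer groups of elliptic curves for arbitrary choices of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Let $E$ be an elliptic curve over a number field $F$ which is supersingular at $r$ primes above an odd prime $p$. Lei and Lim conjectured that all $2^r$ signed Selmer groups of $E$ over the cyclotomic $\Zp$-extension are cotorsion. For any prescribed $p$-group, we show that this conjecture passes from $F$ to infinitely many Galois extensions with that group in which the primes above $p$ split completely. So does the vanishing of all the $\mu$-invariants. Hence every elliptic curve over $\QQ$ with $a_p=0$, whatever its rank, satisfies the conjecture over fields with $r$ arbitrarily large. We also obtain a product formula for Akashi series, and prove the conjecture for such a curve over at least half of the quadratic fields in which $p$ splits.
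\end{abstract}

\section{Introduction}

We fix an odd prime $p$ once and for all. Let $E$ be an elliptic curve over a number field $F$, let $F^\cyc$ be the cyclotomic $\Zp$-extension of $F$, and put $\Ga=\Gal(F^\cyc/F)$ and $\La=\Zp\ps{\Ga}\cong\Zp\ps{T}$. When $E$ is ordinary at the primes above $p$, Mazur \cite{Maz} predicted that its Selmer group over $F^\cyc$ is cotorsion over $\La$. For supersingular curves over $\QQ$, Kobayashi \cite{Kob} introduced plus and minus Selmer groups and deduced their cotorsionness from the theorems of Kato \cite{Kato} and Rohrlich \cite{Roh}. Over a number field, a sign may be chosen separately at each of the $r$ supersingular primes above $p$ (see \cite{Kim,KO}). Each sign vector $\fs$ gives a Selmer group, whose Pontryagin dual we denote by $X^\fs(E/F^\cyc)$. Under hypotheses (S1)--(S3), recalled in \S\ref{S:Selmer}, Lei and Lim proposed the following.

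\begin{conjecture}[{\cite[Conjecture 4.5]{LL}}]\label{conj}
Each of the $2^r$ modules $X^\fs(E/F^\cyc)$ is torsion over $\La$.
\end{conjecture}

This is the hypothesis on which their computation of Akashi series over $\Zp^d$-extensions depends. It is known, under mild local conditions, when the Selmer group of $E$ over $F$ is finite \cite{AL}. When $E$ is defined over $\QQ$ and $F$ is abelian, Kato's Euler system handles the two constant sign vectors in any rank. For constant signs there are also recent results on the vanishing of $\mu$-invariants at large $p$ \cite{GZ,PT}. For mixed signs over the $\Zp^2$-extension of an imaginary quadratic field, see \cite{Kim,KMS}.

A sign vector which is not Galois stable presents two difficulties. First, the Selmer group does not decompose according to characters, and its local conditions do not agree with the classical ones at any nontrivial finite-order character of $\Ga$. The nonvanishing of twisted $L$-values therefore does not apply. Second, the usual way of passing to a $p$-extension $L/F$, as in \cite{HM,PW}, applies Nakayama's lemma to the action of $\Gal(L/F)$ on the dual Selmer group, and here there is no such action.

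In this article we treat all sign vectors at once, with no assumption on the rank. We do not prove Conjecture~\ref{conj} in full, and for a field given in advance, even a quadratic one, it remains open in general. What we prove is that it holds over many fields. Write $\bar\mu(E/F)$ for the average over $\fs$ of the $\mu$-invariants of $X^\fs(E/F^\cyc)$.

\begin{theorem}[see \S\ref{S:ascent}]\label{thm:A}
Assume $(S1)$--$(S3)$ and Conjecture~\ref{conj} for $E/F$. For every nontrivial finite $p$-group $\Delta$, there are infinitely many Galois extensions $L/F$ with group $\Delta$ such that
\begin{enumerate}[$(a)$]
\item every prime of $F$ above $p$ splits completely in $L$;
\item $X^\ft(E/L^\cyc)$ is torsion over $\La$ for each of the $2^{r|\Delta|}$ sign vectors $\ft$ of $L$;
\item $\bar\mu(E/L)\le|\Delta|\,\bar\mu(E/F)$.
\end{enumerate}
\end{theorem}

Starting from $F=\QQ$, we obtain unconditional statements.

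\begin{corollary}[see \S\ref{S:ascent}]\label{cor:Q}
Let $E/\QQ$ have good reduction at $p$ with $a_p=0$. Every nontrivial finite $p$-group is the Galois group of infinitely many extensions $L/\QQ$ satisfying $(a)$--$(c)$. Among the cyclic fields of degree $p$, ordered by conductor, those satisfying $(a)$--$(c)$ have positive lower logarithmic density.
\end{corollary}

For a fixed $E/\QQ$, Geng and Zhai \cite{GZ} show that $\bar\mu(E/\QQ)=0$ for all but finitely many supersingular $p$. For those $p$, every $X^\ft(E/L^\cyc)$ in the corollary is finitely generated over $\Zp$.

Under (a), a sign vector $\ft$ of $L$ amounts to a family $(\ft_\delta)_{\delta\in\Delta}$ of sign vectors of $F$. Our second theorem compares the characteristic series of the corresponding modules. Let $\fm=(p,T)$.

\begin{theorem}[see \S\ref{S:Akashi}]\label{thm:B}
In the situation of Theorem~\ref{thm:A}, suppose that $\Delta$ is abelian and that $E$ is supersingular at all primes above $p$. For every $n\ge1$ there are infinitely many $L/F$ with group $\Delta$ satisfying $(a)$ and $(b)$ such that, for all $\ft$ and suitable choices of the characteristic series,
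\[
\Char_\Ga X^\ft(E/L^\cyc)\equiv\prod_{\delta\in\Delta}\Char_\Ga X^{\ft_\delta}(E/F^\cyc)\pmod{\fm^n}.
\]
\end{theorem}

By \cite[Theorem 5.1]{LL}, this is equally a congruence between Akashi series. It yields a formula of Kida type for signs which are not Galois stable (Corollary~\ref{cor:Kida}). Our last theorem concerns quadratic fields. We write $E^K$ for the twist of $E$ by $K$.

\begin{theorem}[see \S\ref{S:quad}]\label{thm:C}
Let $E/\QQ$ have good reduction at $p$ with $a_p=0$. There is $\rho\in\{0,1\}$, depending only on $E$ and $p$, such that Conjecture~\ref{conj} holds for $E/K$ whenever $K$ is a quadratic field in which $p$ splits and $E^K$ has analytic rank $\rho$. There are infinitely many such $K$.
\end{theorem}

Granting Goldfeld's conjecture, of which a proof is given in the preprint \cite{OAI} (see also \cite{Smith}), these $K$ make up half of the quadratic fields in which $p$ splits (Corollary~\ref{cor:half}). No other result here depends on that preprint.

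Theorems~\ref{thm:A} and \ref{thm:B} come from letting the extension vary. Once the local conditions are removed, the cohomology over a large $p$-extension with group $P$ is generated over the group ring by boundedly many elements, after a suitable localization. The signed Selmer groups over the field cut out by a surjection $\psi:P\to\Delta$ are then controlled by determinants of bounded size. These determinants make sense for the trivial homomorphism too, where they are products of the determinants over $F$. Modulo a fixed power of $p$ they are polynomials of bounded degree in $\psi$, so they cannot vanish too often. The use of such polynomials is not new. It underlies Shafarevich's shrinking procedure \cite[\S IX.6]{NSW}, and it is close to the nonvanishing theorem of Kriz and Nordentoft for horizontal measures \cite{KN} and to the transfer of nonvanishing between quadratic twists in \cite{OAI,BT}. Theorem~\ref{thm:C} uses instead the fact that the plus and minus conditions agree at the trivial character but not to first order, which appears in \cite[\S1]{KP} in terms of Coleman maps.

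The article is organized as follows. In \S\ref{S:alg} we prove the algebraic facts we need about polynomial maps and determinants. In \S\ref{S:local} we describe the plus and minus conditions. In \S\ref{S:Selmer} we express the dual signed Selmer groups over a split extension as quotients of a single Galois module. The theorems are proved in \S\ref{S:proofs}, together with their consequences over $\Zp^d$-extensions.

\section{Algebraic preliminaries}\label{S:alg}

\subsection{Polynomial maps on cubes}

Let $B$ be an abelian group. A map $f:\{0,1\}^N\to B$ has a unique expansion
\[
f(z)=\sum_{J\subseteq\{1,\dots,N\}}z_Jb_J,\qquad z_J=\prod_{i\in J}z_i,\quad b_J\in B.
\]
We say that $f$ has degree at most $D$ if $b_J=0$ whenever $|J|>D$. If $B$ is a ring, the degree of a product is at most the sum of the degrees. The next lemma is the usual bound for the minimum distance of a Reed--Muller code.

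\begin{lemma}\label{RM}
A nonzero map $f:\{0,1\}^N\to B$ of degree at most $D$ is nonzero at $2^{N-D}$ points or more.
\end{lemma}

\begin{proof}
Take $J$ maximal with $b_J\ne0$. However the variables outside $J$ are fixed, the coefficient of $z_J$ in the restriction of $f$ is $b_J$. Each of these $2^{N-|J|}$ restrictions is therefore nonzero.
\end{proof}

Let $\Delta$ be a finite $p$-group and $I_\Delta$ the augmentation ideal of $\ZZ[\Delta]$. Its image in $\Fp[\Delta]$ is a nilpotent ideal in an algebra of dimension $|\Delta|$. Hence
\begin{equation}\label{eq:nil}
I_\Delta^{a|\Delta|}\subseteq p^a\ZZ[\Delta]\qquad(a\ge1).
\end{equation}
This gives a variant of the Chevalley--Warning theorem.

\begin{lemma}\label{CW}
Let $B$ be a finite abelian $p$-group and let $f:\{0,1\}^N\to B$ have degree at most $D$. If $N>D|B|$, then $f(z)=f(0)$ for some $z\ne0$.
\end{lemma}

\begin{proof}
In the group ring $\Fp[B]$ we have
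\[
[f(z)-f(0)]=\prod_{0<|J|\le D}\big(1+z_J([b_J]-1)\big).
\]
By \eqref{eq:nil}, this has degree at most $D|B|$. The coefficient of $[0]$ is nonzero at $z=0$, so by Lemma~\ref{RM} it is nonzero at a second point.
\end{proof}

\subsection{Determinants over group rings}

Let $P$ and $\Delta$ be finite $p$-groups. A homomorphism $\psi:P\to\Delta$ induces maps on group rings, and on vectors and matrices over them, which we also denote by $\psi$. We write $\varepsilon$ for the augmentation.

\begin{defn}
A family of homomorphisms $\psi_z:P\to\Delta$, indexed by $z\in\{0,1\}^N$, is a \emph{cube of dimension $N$} if $P$ is generated by elements $x$ with the following property: there are $i\le N$ and $\delta\in\Delta$ such that $\psi_z(x)=\delta^{z_i}$ for all $z$. In particular, $\psi_0$ is trivial.
\end{defn}

\begin{example}\label{ex:cube}
Given $\Delta$ and $N$, let $P_N$ be the subgroup of $\prod_{z\in\{0,1\}^N}\Delta$ generated by the elements $(\delta^{z_i})_z$, for $\delta\in\Delta$ and $i\le N$. The projections $\psi_z:P_N\to\Delta$ form a cube, and $\psi_z$ is surjective for every $z\ne0$. If $\Delta$ is abelian, then $P_N\cong\Delta^N$.
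\end{example}

\begin{lemma}\label{poly}
Let $(\psi_z)$ be a cube and $B$ a commutative ring with $p^aB=0$. For every $\alpha\in B[P]$, the map $z\mapsto\psi_z(\alpha)\in B[\Delta]$ has degree at most $a|\Delta|$.
\end{lemma}

\begin{proof}
By linearity we may take $\alpha\in P$. Writing $\alpha$ as a product of generators gives
\[
\psi_z(\alpha)=\prod_k\big(1+z_{i_k}(\delta_k-1)\big).
\]
When this is expanded, every term with at least $a|\Delta|$ factors $\delta_k-1$ vanishes by \eqref{eq:nil}.
\end{proof}

\begin{defn}\label{def:det}
Let $B$ be a commutative ring, let $\mathbf A=(A_\delta)_{\delta\in\Delta}$ be a family of $g\times g$ matrices over $B[P]$, and let $\psi:P\to\Delta$ be a homomorphism. Let $e_1,\dots,e_g$ be the standard basis of $B[\Delta]^g$, so that the $\delta e_i$ form a basis over $B$. We define $\cD(\mathbf A,\psi)\in B$ to be the determinant of the $B$-linear endomorphism of $B[\Delta]^g$ given by
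\[
\delta e_i\longmapsto\delta\cdot\psi(\text{the $i$-th row of }A_\delta).
\]
\end{defn}

As the matrices $A_\delta$ may differ, this endomorphism need not commute with $\Delta$.

\begin{proposition}\label{det}
If $(\psi_z)$ is a cube, then $\cD(\mathbf A,\psi_0)=\prod_\delta\det\varepsilon(A_\delta)$, and the map $z\mapsto\cD(\mathbf A,\psi_z)\bmod p^a$ has degree at most $ag|\Delta|^2$.
\end{proposition}

\begin{proof}
For $\psi_0$, the endomorphism preserves each summand $\delta B^g$ and acts on it by $\varepsilon(A_\delta)$. In general its matrix has size $g|\Delta|$, and modulo $p^a$ the entries have degree at most $a|\Delta|$ by Lemma~\ref{poly}.
\end{proof}

\section{Supersingular elliptic curves over local fields}\label{S:local}

In this section $E/\Qp$ has good reduction with $a_p=0$, and $k/\Qp$ is finite and unramified. Let $k_n$ be the $n$-th layer of $k^\cyc/k$ and $\widehat E$ the formal group of $E$. The group $\widehat E^+(k_n)$ consists of the points of $\widehat E(k_n)$ whose trace to $k_{l+1}$ lies in $\widehat E(k_l)$ for every even $l$ with $0\le l<n$. The group $\widehat E^-(k_n)$ is defined in the same way with odd $l$. Taking the union over $n$ and applying the Kummer map, we regard $\widehat E^\pm(k^\cyc)\otimes\Qp/\Zp$ as subgroups of $H^1(k^\cyc,\Ep)$, as in \cite[\S3.2]{LL}. Put
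\[
U=H^1(k^\cyc,\Ep)^\vee,
\]
and let $U^\pm\subseteq U$ be the annihilator of $\widehat E^\pm(k^\cyc)\otimes\Qp/\Zp$.

\begin{lemma}\label{local}
We have $E(k^\cyc)[p]=0$, and $U^\pm$ is a free $\La$-module of rank $[k:\Qp]$.
\end{lemma}

\begin{proof}
These are \cite[Propositions 3.1 and 3.32]{KO}. See also \cite[Lemma 3.2 and the proof of Corollary 3.9]{LL}.
\end{proof}

The next proposition is needed only for Theorem~\ref{thm:C}.

\begin{proposition}\label{basis}
Let $k=\Qp$. There is a $\La$-basis $u,e$ of $U$ such that
\[
U^-=\La u,\qquad U^+=\La(u+Te).
\]
The image of $u$ in $U/TU=H^1(\Qp,\Ep)^\vee$ generates the annihilator of $E(\Qp)\otimes\Qp/\Zp$.
\end{proposition}

\begin{proof}
Kobayashi's Coleman maps give $U/U^\pm\cong\La$ \cite[Theorem 6.2]{Kob}. Hence $U$ is free of rank two, and a generator of either $U^+$ or $U^-$ extends to a basis. The two subgroups $\widehat E^\pm(\Qp^\cyc)\otimes\Qp/\Zp$ intersect in $E(\Qp)\otimes\Qp/\Zp$; see \cite[Proposition 8.12]{Kob} and the exact sequences in the proof of \cite[Corollary 3.7]{LL}. Dually,
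\[
U/(U^++U^-)=(E(\Qp)\otimes\Qp/\Zp)^\vee\cong\La/T\La .
\]
Choose a basis $u,e'$ with $U^-=\La u$, and let $\alpha u+\beta e'$ generate $U^+$. The last display shows that $\beta$ is $T$ times a unit. Since $\alpha u+\beta e'$ extends to a basis, $\alpha$ is a unit, and we may take $e=\alpha^{-1}(\beta/T)e'$. The final assertion follows from $U^++U^-=\La u+TU$.
\end{proof}

\section{Signed Selmer groups over split extensions}\label{S:Selmer}

\subsection{Hypotheses and notation}

Let $E$ be defined over a subfield $F'$ of $F$. Let $\Sigma_p$ be the set of primes of $F$ above $p$, and $\Sss$ the subset at which $E$ has good supersingular reduction. As in \cite{LL}, we assume:
\begin{itemize}
\item[(S1)] $r=|\Sss|\ge1$.
\item[(S2)] If $v\in\Sss$ lies above the prime $u$ of $F'$, then $F'_u=\Qp$, the curve $E$ has good reduction at $u$ with $a_u=0$, and $F_v/\Qp$ is unramified.
\item[(S3)] $E$ is semistable at every prime in $\Sigma_p$.
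\end{itemize}
When we speak of a $\Zp^d$-extension $F_\infty/F$, we require in addition:
\begin{itemize}
\item[(S4)] $F_\infty$ contains $F^\cyc$, and $F_\infty/F^\cyc$ is unramified above $\Sss$.
\end{itemize}

Let $\Sigma$ be a finite set of places of $F$ containing $\Sigma_p$, the infinite places, the primes of bad reduction and the primes ramified over $F'$. For a finite set $S\supseteq\Sigma$, we write $G_S(\,\cdot\,)$ for the Galois group of the maximal extension unramified outside $S$. Given $\fs=(s_v)\in\{+,-\}^\Sss$, the group $\Sel^\fs(E/F^\cyc)$ consists of the classes in $H^1(G_S(F^\cyc),\Ep)$ whose restriction at each prime $v'$ of $F^\cyc$ above a prime $v\in S$ lies in
\[
\begin{cases}
\widehat E^{s_v}(F^\cyc_{v'})\otimes\Qp/\Zp&\text{if }v\in\Sss,\\
E(F^\cyc_{v'})\otimes\Qp/\Zp&\text{if }v\in\Sigma_p\setminus\Sss,\\
0&\text{otherwise.}
\end{cases}
\]
It does not depend on $S$, and its Pontryagin dual is $X^\fs(E/F^\cyc)$. For $v\in\Sigma_p$ put
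\[
U_v=\Big(\bigoplus_{v'\mid v}H^1(F^\cyc_{v'},\Ep)\Big)^\vee ,
\]
and let $U_v^\fs\subseteq U_v$ be the annihilator of the local conditions just listed. These are finitely generated $\La$-modules \cite[\S3]{Gr}. For $v\in\Sss$ they are the modules $U$ and $U^{s_v}$ of \S\ref{S:local} with $k=F_v$.

\subsection{Selmer groups as quotients of a Galois module}

Call a finite Galois extension $L/F$ \emph{$p$-split} if every prime in $\Sigma_p$ splits completely in $L$. Then (S1)--(S3) hold over $L$. The primes in $\Sss$ are totally ramified in $F^\cyc$, so $L^\cyc=L\otimes_FF^\cyc$ and $\Gal(L^\cyc/F)=\Gal(L/F)\times\Ga$. For $S\supseteq\Sigma$ containing the primes which ramify in $L$, set
\[
Y_S(L)=H^1(G_S(L^\cyc),\Ep)^\vee .
\]
This is a finitely generated module over $\La[\Gal(L/F)]$.

Fix an $F$-embedding $\iota_v:\bar F\to\bar F_v$ for each $v\in\Sigma_p$. It maps $L$ into $F_v$, and hence $L^\cyc$ into $F_v\otimes_FF^\cyc=\prod_{v'\mid v}F^\cyc_{v'}$. The dual of the resulting restriction map is a $\La$-linear map
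\[
\ell_{v,L}:U_v\lra Y_S(L).
\]
The primes of $L$ above $v$ are those induced by the embeddings $\iota_v\circ\delta^{-1}$ with $\delta\in\Gal(L/F)$, and the map attached in the same way to $\iota_v\circ\delta^{-1}$ is $\delta\circ\ell_{v,L}$. Given a sign vector $\ft$ of $L$, let $\ft_\delta\in\{+,-\}^\Sss$ record its signs at the primes induced by $\iota_v\circ\delta^{-1}$. Then $\ft\mapsto(\ft_\delta)_\delta$ identifies the sign vectors of $L$ with the families of sign vectors of $F$ indexed by $\Gal(L/F)$.

\begin{defn}
For sign vectors $\fs$ of $F$ and $\ft$ of $L$, we put
\[
W_\fs(L)=\sum_{v\in\Sigma_p}\ell_{v,L}(U_v^\fs),\qquad
X_S^\ft(L)=Y_S(L)\Big/\sum_{\delta\in\Gal(L/F)}\delta\,W_{\ft_\delta}(L).
\]
We also let $Z_S(L)$ be the Pontryagin dual of $\bigoplus_wH^1(L^\cyc_w,\Ep)$, where $w$ runs over the finite primes of $L^\cyc$ above $S\setminus\Sigma_p$.
\end{defn}

\begin{lemma}\label{imprim}
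The module $Z_S(L)$ is finitely generated over $\Zp$, and there is an exact sequence
\[
Z_S(L)\lra X_S^\ft(L)\lra X^\ft(E/L^\cyc)\lra0 .
\]
If $X^\ft(E/L^\cyc)$ is torsion, then the first map is injective and $H^2(G_S(L^\cyc),\Ep)=0$.
\end{lemma}

\begin{proof}
There are finitely many primes $w$, and each $H^1(L^\cyc_w,\Ep)$ is cofinitely generated over $\Zp$ \cite[Proposition 2]{Gr}. By construction, $X_S^\ft(L)$ is dual to the group of classes satisfying the local conditions above $p$, which gives the sequence. If $X^\ft(E/L^\cyc)$ is torsion, then by \cite[Proposition 4.6]{LL} the group $H^2$ vanishes and the global-to-local map defining the Selmer group is surjective. The injectivity follows by duality.
\end{proof}

\begin{lemma}\label{control}
Let $L\subseteq M$ be $p$-split extensions of $F$ unramified outside $S$. There is a natural isomorphism $Y_S(M)_{\Gal(M/L)}\cong Y_S(L)$, under which $\ell_{v,M}$ induces $\ell_{v,L}$.
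\end{lemma}

\begin{proof}
The field $M^\cyc$ embeds in $F_v^\cyc$ for $v\in\Sss$, so $E(M^\cyc)[p]=0$ by Lemma~\ref{local}. The isomorphism is then dual to the one given by inflation and restriction. The second assertion is the transitivity of restriction.
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

\subsection{Passing to $p$-extensions}\label{S:ascent}

Let $R$ be the localization of $\La$ at the prime ideal $(p)$. It is a discrete valuation ring with uniformizer $p$, and we write $X_R=X\otimes_\La R$. A finitely generated $\La$-module $X$ is torsion if and only if $X_R$ has finite length, and this length is then the $\mu$-invariant of $X$. Since $Z_S(L)_R=0$, Lemma~\ref{imprim} gives
\begin{equation}\label{eq:loc}
X_S^\ft(L)_R=X^\ft(E/L^\cyc)_R .
\end{equation}

The essential feature of the following proposition is that $D$ depends neither on $M$ nor on $N$.

\begin{proposition}\label{main}
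Assume $(S1)$--$(S3)$ and Conjecture~\ref{conj} for $E/F$, and let $\Delta$ be a finite $p$-group. There is an integer $D$ with the following property. Let $M/F$ be any finite Galois extension whose group $P$ is a $p$-group, let $(\psi_z:P\to\Delta)$ be a cube of dimension $N$, and let $L_z$ be the fixed field of $\ker\psi_z$. Then there is a subset $\Omega\subseteq\{0,1\}^N$ with $|\Omega|\ge2^{N-D}$ such that $L_z$ satisfies $(a)$--$(c)$ of Theorem~\ref{thm:A} whenever $z\in\Omega$ and $\psi_z$ is surjective.
\end{proposition}

\begin{proof}
Let $M'$ be the largest $p$-split subextension of $M/F$, let $P'=\Gal(M'/F)$, and take $S\supseteq\Sigma$ containing the primes which ramify in $M'$. Write $\mu_\fs$ for the $\mu$-invariant of $X^\fs(E/F^\cyc)$.

\smallskip
\emph{Step 1: a bounded number of generators.} Fix one sign vector $\fs_0$ and finite sets of generators of the $\La$-modules $X^{\fs_0}(E/F^\cyc)$ and $U_v^{\fs_0}$, for $v\in\Sigma_p$. Let $g$ be the total number of these generators. It is independent of $M$ and $S$. By \eqref{eq:loc} with $L=F$, the $R$-module $Y_S(F)_R$ is generated by $g$ elements. The augmentation ideal of $R[P']$ lies in its Jacobson radical by \eqref{eq:nil}. Lemma~\ref{control} and Nakayama's lemma therefore provide a surjection of $R[P']$-modules
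\[
\pi:R[P']^g\lra Y_S(M')_R .
\]
For each $\fs$ let $N_\fs=\pi^{-1}(W_\fs(M')_R)$. This is an $R$-submodule containing $\ker\pi$.

Let $L\subseteq M'$ be Galois over $F$, and let $\psi:P'\to\Gal(L/F)$ be the quotient map. By Lemma~\ref{control} and the right exactness of coinvariants, $\pi$ induces a surjection $R[\Gal(L/F)]^g\to Y_S(L)_R$ with kernel $\psi(\ker\pi)$, and the inverse image of $W_\fs(L)_R$ under it is $\psi(N_\fs)$. With \eqref{eq:loc}, this gives
\begin{equation}\label{eq:pres}
X^\ft(E/L^\cyc)_R\cong R[\Gal(L/F)]^g\Big/\sum_\delta\delta\,\psi(N_{\ft_\delta}).
\end{equation}

\smallskip
\emph{Step 2: the determinants.} Taking $L=F$ in \eqref{eq:pres}, we see that $R^g/\varepsilon(N_\fs)$ has finite length $\mu_\fs$. Thus $\varepsilon(N_\fs)$ is free of rank $g$. Choose $g$ elements of $N_\fs$ whose augmentations form a basis of it, lift them in any way to $R[P]^g$, and let $A_\fs$ be the matrix with these lifts as rows. Then $\det\varepsilon(A_\fs)$ has valuation $\mu_\fs$. For a family $\ft=(\ft_\delta)_{\delta\in\Delta}$ of sign vectors of $F$, put
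\[
\cD_\ft(z)=\cD\big((A_{\ft_\delta})_{\delta\in\Delta},\psi_z\big)\in R .
\]
By Proposition~\ref{det}, $\cD_\ft(0)$ has valuation $\sum_\delta\mu_{\ft_\delta}$.

Suppose that $\psi_z$ is surjective and $L_z$ is $p$-split. Then $\psi_z$ factors through $P'$ and identifies $\Gal(L_z/F)$ with $\Delta$. The image of the endomorphism in Definition~\ref{def:det} lies in $\sum_\delta\delta\,\psi_z(N_{\ft_\delta})$, so by \eqref{eq:pres} its cokernel maps onto $X^\ft(E/L_z^\cyc)_R$. Consequently, if $\cD_\ft(z)\ne0$, then $X^\ft(E/L_z^\cyc)$ is torsion and its $\mu$-invariant is at most the valuation of $\cD_\ft(z)$.

\smallskip
\emph{Step 3: choice of $\Omega$.} Put
\[
a=1+\sum_\ft\sum_\delta\mu_{\ft_\delta}=1+2^{r|\Delta|}\,|\Delta|\,\bar\mu(E/F).
\]
For each $v\in\Sigma_p$ choose a decomposition group in $P$. By local class field theory, it is generated by at most $[F_v:\Qp]+2$ elements. Let $C\subseteq P$ be the union of such generating sets, so that $|C|\le3[F:\QQ]$. Let $c:(R/p^a)[\Delta]\to R/p^a$ extract the coefficient of the identity, and define
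\[
f(z)=\prod_{x\in C}c(\psi_z(x))\cdot\prod_\ft\cD_\ft(z)\ \in R/p^a .
\]
The product $\prod_\ft\cD_\ft(0)$ has valuation $a-1$, so $f(0)\ne0$. By Lemma~\ref{poly} and Proposition~\ref{det}, the degree of $f$ is at most
\[
D=3[F:\QQ]\,a|\Delta|+2^{r|\Delta|}\,ag|\Delta|^2 .
\]
By Lemma~\ref{RM}, the set $\Omega=\{z:f(z)\ne0\}$ has at least $2^{N-D}$ elements.

Let $z\in\Omega$ with $\psi_z$ surjective. Then $\psi_z$ is trivial on $C$, so $L_z$ is $p$-split. Every $\cD_\ft(z)$ is nonzero, and the sum of their valuations is at most $a-1$. Step 2 now gives (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the theorem of Scholz and Reichardt \cite[Theorem 2.1.1]{Se2}, every finite $p$-group $P$ is a Galois group over $\QQ$. Applying this to a large power of $P$ gives a $P$-extension of $\QQ$ linearly disjoint from $F$. Hence every finite $p$-group is a Galois group over $F$.

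Take $N=D+1$ and the cube of Example~\ref{ex:cube}. If $M/F$ has group $P_N$, then the set $\Omega$ of Proposition~\ref{main} contains some $z\ne0$, and $L_z\subseteq M$ has the required properties. Realizing $P_N^m$ over $F$ gives $m$ linearly disjoint choices of $M$, and therefore $m$ distinct fields $L$, for every $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
Conjecture~\ref{conj} holds over $\QQ$ by \cite[Theorem 1.2]{Kob}, so the first assertion follows from Theorem~\ref{thm:A}.

For the second, let $\mathcal X$ be the group of continuous homomorphisms $\Gal(\bar\QQ/\QQ)\to\ZZ/p$ unramified at $p$. The conductor $m(\psi)$ of $\psi\in\mathcal X$ is a product of distinct primes congruent to $1$ modulo $p$. Each such integer $m$ is the conductor of $(p-1)^{\omega(m)}$ elements, where $\omega$ counts prime factors. For $j=1,2$ we have
\begin{equation}\label{eq:count}
\sum_{\psi\in\mathcal X,\ m(\psi)\le x}j^{\omega(m(\psi))}\asymp x(\log x)^{j-1}.
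\end{equation}
Indeed, the associated Dirichlet series is $\zeta_{\QQ(\mu_p)}(s)^j$ times a function which is holomorphic for $\mathrm{Re}(s)>1/2$ and nonzero at $s=1$, so Delange's Tauberian theorem applies.

Let $\mathcal G\subseteq\mathcal X$ consist of $0$ and of the characters which cut out a field satisfying (a)--(c). Any $\Psi\in\mathcal X$ is a sum $\Psi_1+\dots+\Psi_N$ of characters with distinct prime conductors. The sums $\psi_z=\sum z_i\Psi_i$ form a cube on the Galois group $(\ZZ/p)^N$ of the field cut out by all the $\Psi_i$. By Proposition~\ref{main}, at least $2^{N-D}$ of them lie in $\mathcal G$. Each of these gives a decomposition $\Psi=\psi+\psi'$ with $\psi\in\mathcal G$ and $m(\Psi)=m(\psi)m(\psi')$. Summing over $m(\Psi)\le x$ and using \eqref{eq:count} twice, we find
\[
x\log x\ll\sum_{\psi\in\mathcal G,\ m(\psi)\le x}\#\{\psi'\in\mathcal X:m(\psi')\le x/m(\psi)\}\ll x\sum_{\psi\in\mathcal G,\ m(\psi)\le x}\frac1{m(\psi)} .
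\]
Each field corresponds to $p-1$ characters. Thus the reciprocals of the conductors, summed over the fields of conductor at most $x$ satisfying (a)--(c), add up to $\gg\log x$. The same sum over all cyclic fields of degree $p$ is $O(\log x)$, and the assertion follows.
\end{proof}

We record what this gives over $\Zp^d$-extensions, in the notation of \cite{LL}.

\begin{corollary}
Let $L$ be as in Theorem~\ref{thm:A}, and let $L_\infty/L$ be a $\Zp^d$-extension satisfying $(S4)$. Put $G=\Gal(L_\infty/L)$ and $H=\Gal(L_\infty/L^\cyc)$. For every $\ft$, the module $X^\ft(E/L_\infty)$ is torsion over $\Zp\ps{G}$ and has a well-defined Akashi series. If $\bar\mu(E/F)=0$, then it is finitely generated over $\Zp\ps{H}$, so the $\mathfrak M_H(G)$-conjecture holds for all signs.
\end{corollary}

\begin{proof}
Combine (b) and (c) with \cite[Theorem 5.1 and Proposition 4.15]{LL}.
\end{proof}

\subsection{A product formula for Akashi series}\label{S:Akashi}

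We now work over $\La$ rather than $R$. The primes which ramify in $M$ are no longer removed by localization, so we choose them to have no local cohomology.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1: auxiliary extensions.} Let $p^b$ be the exponent of $\Delta$. Call a prime $q\notin\Sigma$ of $F$ \emph{silent} if its norm is congruent to $1$ modulo $p^b$ and $E(F_q)[p]=0$. An inertia group at $v\in\Sss$ acts on $E[p]$ through a full nonsplit Cartan subgroup \cite[Proposition 12]{Se1}, so some $\sigma\in\Gal(\bar F/F)$ acts as $-1$. This element fixes $\mu_p$. Hence $\sigma^{p^b}$ fixes $\mu_{p^b}$ and still acts as $-1$ on $E[p]$. By Chebotarev's theorem there are infinitely many silent primes.

If $q$ is silent and $k/F_q$ is a finite Galois $p$-extension, then $E(k)[p]=0$. Local duality and the local Euler characteristic formula give $H^1(k,E[p])=0$, and so $H^1(k,\Ep)=0$. The same then holds for pro-$p$ extensions of $F_q$.

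Let $Q$ be a finite set of silent primes. Divide the ray class group of $F$ modulo $\prod_{q\in Q}q$ by the classes of the finite primes in $\Sigma$. The resulting group contains the cokernel of
\[
\cO_{F,\Sigma}^\times\lra\prod_{q\in Q}(\cO_F/q)^\times .
\]
It therefore has a quotient isomorphic to $(\ZZ/p^b)^{|Q|-c}$, where $c$ is the number of generators of the group $\cO_{F,\Sigma}^\times$ of $\Sigma$-units. Consequently, for each $N$ there are arbitrarily many linearly disjoint extensions $M/F$ with group $P=P_N\cong\Delta^N$ which are split completely at $\Sigma$ and ramified only at silent primes. It suffices to find a suitable $L$ inside each such $M$, once $N$ is large enough independently of $M$.

Fix such an $M$, unramified outside $Q$, and let $S=\Sigma\cup Q$. The vanishing of the local cohomology at $Q$ and the splitting of $\Sigma$ give
\begin{equation}\label{eq:silent}
Y_S(F)=Y_\Sigma(F),\qquad Z_S(L)\cong Z_\Sigma(F)^{[L:F]}\quad(F\subseteq L\subseteq M).
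\end{equation}

\smallskip
\emph{Step 2: square presentations.} By Lemma~\ref{imprim}, $H^2(G_S(F^\cyc),\Ep)=0$. It follows from \cite[Propositions 3 and 5]{Gr} that $Y_\Sigma(F)$ has $\La$-rank $[F:\QQ]$ and no nonzero finite submodule. We may thus fix a resolution, independent of $M$,
\[
0\lra\La^h\lra\La^g\lra Y_\Sigma(F)\lra0,\qquad g=h+[F:\QQ].
\]
By Lemma~\ref{control} and Nakayama's lemma, the surjection lifts to a surjection $\pi:\La[P]^g\to Y_S(M)$. As $E(M^\cyc)[p]=0$, the Hochschild--Serre spectral sequence embeds $H^1(P,H^1(G_S(M^\cyc),\Ep))$ in $H^2(G_S(F^\cyc),\Ep)=0$. Dually, $H_1(P,Y_S(M))=0$, so $(\ker\pi)_P\cong\La^h$. Hence $\ker\pi$ is generated over $\La[P]$ by $h$ elements $y_1,\dots,y_h$.

For each $v\in\Sigma_p=\Sss$ and each sign, Lemma~\ref{local} gives a basis of $U_v^\pm$ with $[F_v:\Qp]$ elements. Let $y_{v,j}^\pm\in\La[P]^g$ be lifts under $\pi$ of their images under $\ell_{v,M}$. For a sign vector $\fs$ of $F$, let $A_\fs$ be the $g\times g$ matrix whose rows are the $y_i$ and the $y_{v,j}^{s_v}$.

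Let $(\psi_z)$ be the cube of Example~\ref{ex:cube}, and let $L_z$ be the fixed field of $\ker\psi_z$. By Lemma~\ref{control}, $\varepsilon(A_\fs)$ is a presentation matrix of $X_S^\fs(F)$. For the same reason, when $z\ne0$ the module $X_S^\ft(L_z)$ is the cokernel of the endomorphism of $\La[\Delta]^g$ with determinant
\[
\cD_\ft(z)=\cD\big((A_{\ft_\delta})_{\delta\in\Delta},\psi_z\big).
\]
Put $\cE=\Char_\Ga Z_\Sigma(F)$. By Lemma~\ref{imprim} and \eqref{eq:silent}, we have $\det\varepsilon(A_\fs)=\cE f_\fs$, where $f_\fs$ is a characteristic series of $X^\fs(E/F^\cyc)$.

\smallskip
\emph{Step 3: the congruence.} The $\fm$-adic order on $\La$ is a valuation, since the associated graded ring is a domain. After increasing $n$, we may assume that it exceeds the order of every product $\prod_\delta f_{\ft_\delta}$. Let $n'$ be $n$ plus the order of $\cE^{|\Delta|}$. Applying $\psi_z$ to all the $y_i$ and $y_{v,j}^\pm$ and reducing modulo $\fm^{n'}$ defines a map
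\[
\{0,1\}^N\lra\big((\La/\fm^{n'})[\Delta]^g\big)^{h+2[F:\QQ]} .
\]
By Lemma~\ref{poly}, its degree is at most $n'|\Delta|$. Neither this bound nor the target, which is a finite $p$-group, depends on $M$ or $N$. For $N$ large, Lemma~\ref{CW} provides $z\ne0$ at which the map takes the same value as at $0$. Proposition~\ref{det} then gives, for all $\ft$,
\[
\cD_\ft(z)\equiv\cD_\ft(0)=\cE^{|\Delta|}\prod_\delta f_{\ft_\delta}\pmod{\fm^{n'}} .
\]
The right side is not in $\fm^{n'}$, so $\cD_\ft(z)\ne0$ and $X^\ft(E/L_z^\cyc)$ is torsion. By Lemma~\ref{imprim} and \eqref{eq:silent}, $\cD_\ft(z)$ is $\cE^{|\Delta|}$ times a characteristic series of this module. Cancelling $\cE^{|\Delta|}$ leaves the required congruence modulo $\fm^n$ for $L=L_z$.
\end{proof}

\begin{corollary}\label{cor:Kida}
In the situation of Theorem~\ref{thm:B}, suppose that $\bar\mu(E/F)=0$. There are infinitely many $p$-split $L/F$ with group $\Delta$ such that, for every $\ft$, the module $X^\ft(E/L^\cyc)$ is finitely generated over $\Zp$ and
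\[
\lambda\big(X^\ft(E/L^\cyc)\big)=\sum_{\delta\in\Delta}\lambda\big(X^{\ft_\delta}(E/F^\cyc)\big).
\]
\end{corollary}

\begin{proof}
Take $n$ larger than all the sums on the right, and reduce the congruence of Theorem~\ref{thm:B} modulo $(p,T^n)$.
\end{proof}

For $F=\QQ$, a sign vector with $i$ plus signs and $j$ minus signs thus has $\lambda$-invariant $i\lambda^++j\lambda^-$, where $\lambda^\pm$ are the invariants of Kobayashi's Selmer groups.

\subsection{Quadratic fields}\label{S:quad}

Let $F=\QQ$ and keep the notation of Proposition~\ref{basis}. Put $u^-=u$ and $u^+=u+Te$. Write $Y=Y_S(\QQ)$ and $\ell=\ell_{p,\QQ}$. Kobayashi's theorem and \cite[Proposition 4.6]{LL} give exact sequences
\[
0\lra U^\pm\oplus Z_S(\QQ)\lra Y\lra X^\pm(E/\QQ^\cyc)\lra0
\]
whose last terms are torsion. So $Y$ has rank one, and neither $\ell(u^+)$ nor $\ell(u^-)$ is torsion. We may therefore define
\[
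\Theta_E=\frac{\ell(u^+)}{\ell(u^-)}=1+T\,\frac{\ell(e)}{\ell(u)}\in\mathrm{Frac}(\La)^\times .
\]
This does not depend on $S$. We regard its value $\Theta_E(0)$ at $T=0$ as an element of $\Qp\cup\{\infty\}$.

\begin{lemma}\label{Theta}
If the $p^\infty$-Selmer group of $E/\QQ$ is finite, then $\Theta_E(0)=1$. If it has corank one and $E(\QQ)$ is infinite, then $\Theta_E(0)\ne1$.
\end{lemma}

\begin{proof}
Let $V=T_pE\otimes\Qp$, and consider
\[
\loc:\mathcal H=H^1(G_S(\QQ),V)\lra H^1(\Qp,V).
\]
Since $E(\Qp^\cyc)[p]=0$, the map $(U/TU)\otimes\Qp\to(Y/TY)\otimes\Qp$ induced by $\ell$ is the transpose of $\loc$. In particular $\mathcal H\ne0$, as $Y$ has rank one. By Proposition~\ref{basis}, $u$ defines a linear form on the plane $H^1(\Qp,V)$ whose kernel is the line $H^1_f$ spanned by the Kummer images of local points. Since $H^1(\QQ_q,V)=0$ for $q\ne p$, the dimension of $\loc^{-1}(H^1_f)$ is the corank of the Selmer group. Finally, the image of $\loc$ is isotropic for the local Tate pairing by global reciprocity, so it has dimension at most one.

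If the Selmer group is finite, then $\mathcal H$ injects into $H^1(\Qp,V)/H^1_f$. Thus $\mathcal H$ is a line on which $u$ does not vanish. In the second case, a rational point of infinite order has nonzero image in $H^1_f$. The image of $\loc$ is then $H^1_f$, and $\mathcal H=\loc^{-1}(H^1_f)$ is a line on which $u$ vanishes.

In both cases $\mathcal H$ is a line and $\loc$ is injective. Let $\cO$ be the localization of $\La$ at $(T)$. By Nakayama's lemma, $Y\otimes\cO$ is cyclic and is generated by $\ell(u)$ and $\ell(e)$ together. As it has rank one, we may identify it with $\cO$. In the first case $\ell(u)$ is a unit, so $\Theta_E-1\in T\cO$. In the second, $\ell(u)\in T\cO$ and $\ell(e)$ is a unit, so $\Theta_E-1\notin T\cO$.
\end{proof}

Now let $K$ be a quadratic field in which $p$ splits. An isomorphism $E^K\cong E$ over $K$, together with $\iota_p:K\to\Qp$, identifies the two curves over $\Qp$. We use the same basis $u,e$ for both, and so define $\Theta_{E^K}$. Lemma~\ref{Theta} applies to $E^K$ as well.

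\begin{lemma}\label{crit}
Conjecture~\ref{conj} holds for $E/K$ if and only if $\Theta_E+\Theta_{E^K}\ne0$.
\end{lemma}

\begin{proof}
Let $S$ contain the primes which ramify in $K$, and let $Y'$ and $\ell'$ be the analogues of $Y$ and $\ell$ for $E^K$. Then $Y_S(K)=Y\oplus Y'$ and $\ell_{p,K}=(\ell,\ell')$, and the nontrivial element of $\Gal(K/\QQ)$ acts by $(1,-1)$. For a pair of signs $(s,t)$, the module $X_S^{(s,t)}(K)$ is therefore the quotient of $Y\oplus Y'$ by the two elements
\[
\big(\ell(u^s),\ell'(u^s)\big),\qquad\big(\ell(u^t),-\ell'(u^t)\big).
\]
Identify $Y\otimes\mathrm{Frac}(\La)$ and $Y'\otimes\mathrm{Frac}(\La)$ with $\mathrm{Frac}(\La)$. By Lemma~\ref{imprim}, $X^{(s,t)}(E/K^\cyc)$ is torsion exactly when
\[
\ell(u^s)\ell'(u^t)+\ell(u^t)\ell'(u^s)\ne0 .
\]
This always holds for $s=t$. For $s\ne t$, division by $\ell(u^-)\ell'(u^-)$ turns it into $\Theta_E+\Theta_{E^K}\ne0$.
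\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\rho=1$ if $\Theta_E(0)=-1$, and $\rho=0$ otherwise. Suppose that $E^K$ has analytic rank $\rho$. By Gross--Zagier \cite{GrZ} and Kolyvagin \cite{Kol}, $E^K(\QQ)$ has rank $\rho$ and the Tate--Shafarevich group of $E^K$ is finite. If $\rho=0$, Lemma~\ref{Theta} gives $\Theta_{E^K}(0)=1\ne-\Theta_E(0)$. If $\rho=1$, it gives $\Theta_{E^K}(0)\ne1=-\Theta_E(0)$. In either case Lemma~\ref{crit} applies.

It remains to produce such $K$. Write $K=\QQ(\sqrt d)$ with $d$ squarefree, let $\chi=\prod\chi_q$ be its quadratic character, and let $N_E$ be the conductor of $E$. At a prime $q\nmid2N_E$ the local root number $w_q(E^K)$ equals $\chi_q(-1)$. Since $\chi$ is trivial on the principal idele $-1$, the global root number is
\begin{equation}\label{eq:root}
w(E^K)=-\,\mathrm{sgn}(d)\prod_{q\mid2N_E}w_q(E^K)\chi_q(-1).
\end{equation}
The product depends only on the square classes of $d$ at the primes dividing $2N_E$. We can therefore impose local conditions at the places dividing $2pN_E\infty$ which force $p$ to split and $w(E^K)=(-1)^\rho$. By \cite[Theorem B]{FH}, infinitely many $K$ satisfying these conditions have $L(E^K,1)\ne0$ when $\rho=0$, and $L'(E^K,1)\ne0$ when $\rho=1$.
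\end{proof}

We end with the density statement. It uses the theorem of \cite{OAI} that, for every $E/\QQ$, the twists of analytic rank zero and those of analytic rank one each have density $1/2$ among the squarefree integers $d$ ordered by $|d|$.

\begin{corollary}\label{cor:half}
Let $E/\QQ$ have good reduction at $p$ with $a_p=0$. Among the fields $K=\QQ(\sqrt d)$ in which $p$ splits, ordered by $|d|$, those for which Conjecture~\ref{conj} holds for $E/K$ have lower density at least $1/2$.
\end{corollary}

\begin{proof}
Once the square classes at the primes dividing $2pN_E$ are prescribed, the positive and the negative squarefree integers $d$ have the same density. By \eqref{eq:root}, half of the $K$ in which $p$ splits have $w(E^K)=(-1)^\rho$. By the theorem just quoted, $E^K$ has analytic rank $\rho$ for all of these outside a set of density zero. Now apply Theorem~\ref{thm:C}.
\end{proof}

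\end{document}
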